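\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{section}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{prop*}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ee}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\twoone}{II$_1$ }

\begin{document}

\title[Single generation from sequential commutation]
{An elementary proof of single generation from sequential commutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gao, Kunnawalkam Elayavalli, Patchell and Tan that a \twoone factor generated by countably many sequentially commuting Haar unitaries is singly generated. The tools are comparison of projections and functional calculus. No commutation relation is lifted from the ultrapower, and no hyperfinite subfactor is used. The proof also shows that any one of the given unitaries generates the factor together with one self-adjoint element.
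\end{abstract}
\maketitle

\section{Introduction}

Sequential commutation is an equivalence relation on Haar unitaries, due to Kunnawalkam Elayavalli and Patchell \cite{KP}. Together with Gao and Tan, they showed in \cite{GKPT} that a separable \twoone factor generated by one equivalence class has a single generator. The purpose of this note is to prove their theorem by a direct construction.

We begin with the statement. Let $M$ be a \twoone factor and $\cU$ a free ultrafilter on $\N$. For Haar unitaries $u,v\in M$, the notation $u\sim^\cU v$ means that $M^\cU$ contains a finite chain of Haar unitaries $u=w_0,w_1,\ldots,w_k=v$ in which consecutive terms commute.

\begin{main}\label{main}
Let $M$ be a \twoone factor generated by Haar unitaries $u_0,u_1,\ldots$ with $u_i\sim^\cU u_j$ for all $i\neq j$. Then $M=W^*(u_0,b)$ for some self-adjoint $b\in M$. In particular, $M$ is singly generated.
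\end{main}

The last assertion is the main theorem of \cite{GKPT}. As explained there, it unifies earlier results on factors with Cartan subalgebras \cite{PopaCartan}, factors that have property Gamma or are not prime \cite{GePopa}, and certain property (T) group factors \cite{GeShen}.

We know of two earlier proofs. The one in \cite{GKPT} first turns a chain in $M^\cU$ into a chain of exactly commuting finite-dimensional unitaries in $M$, by lifting and perturbation arguments. It then packs their matrix entries into small corners, following \cite{GeShen,Shen}, with the help of Popa's irreducible hyperfinite subfactor \cite{PopaKadison}. The second proof is contained in OpenAI's recent preprint \cite{OpenAI}, which shows that every separable \twoone factor is singly generated. That argument uses the same subfactor, Popa's free independence theorem \cite{PopaFree}, a perturbation estimate for long words based on Haagerup's inequality, and Baire's theorem. Our proof needs none of these ingredients. It does not recover the general theorem of \cite{OpenAI}, or the internal description of $\sim^\cU$ in \cite{GKPT}.

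The main step, Proposition \ref{prop-row}, puts everything except $u_0$ into one arbitrarily thin row.

\begin{prop*}
In the setting of Theorem \ref{main}, for each nonzero projection $f\in W^*(u_0)$ there is $y\in fM$ such that $M=W^*(u_0,y)$.
\end{prop*}

Let us say which parts of the argument are borrowed. An element $h$ that commutes with a Haar unitary is block diagonal with arbitrarily small blocks, and partial isometries can move these blocks into a small space. This is the cut-and-paste idea of \cite{GePopa,GeShen,Shen}. We also store countably many elements under orthogonal projections, as in \cite{Shen,GKPT}, and list each generator infinitely often, as in \cite{GKPT}. The last step, from $y$ to $b$, is a variant of the classical matrix constructions of \cite{DP,Wogen}; see also \cite[Section 3]{DSSW}.

The simplification comes from two observations. First, if $h$ is positive, then each of its blocks is the absolute value of the moved block. The partial isometries therefore need not belong to the algebra generated so far, and no subfactor is needed to supply them. Second, we can do this inside $M^\cU$, where the commutation is exact. All that has to be brought back to $M$ is one strict inequality about one polynomial, and for that it is enough to pick a coordinate.

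\section{Preliminaries}

We write $\tau$ for the normalized trace of a \twoone factor, $\|x\|_2=\tau(x^*x)^{1/2}$, and $W^*(S)$ for the unital von Neumann subalgebra generated by a set $S$. A unitary $u$ is \emph{Haar} if $\tau(u^n)=0$ for all $n\neq0$. The following textbook facts about a \twoone factor $M$ are all that we assume.

\begin{enumerate}
\item If $p,q\in M$ are projections with $\tau(p)\leq\tau(q)$, there is $s\in M$ with $s^*s=p$ and $ss^*\leq q$. If the traces are equal, then $ss^*=q$.
\item Every unitary $u$ equals $\exp(\ii h)$ for some positive $h\in W^*(u)$. If $u$ is Haar, then $(W^*(u),\tau)$ is isomorphic to $L^\infty(\T)$ with normalized Lebesgue measure, so its projections can be split into pieces of prescribed traces.
\item An element of $M$ lies in $W^*(S)$ if and only if it is a $\|\cdot\|_2$-limit of $*$-polynomials in elements of $S$.
\item The ultrapower $M^\cU$ is a \twoone factor containing $M$ as the constant sequences. Its elements are represented by bounded sequences $(x_n)_n$ in $M$, with coordinatewise operations and $\|(x_n)_n\|_2=\lim_{n\to\cU}\|x_n\|_2$.
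\end{enumerate}

\section{Proofs of main results}

\subsection{Sequential commutation and thin rows}

We first treat one link of a chain.

\begin{lem}\label{lem-link}
Let $N$ be a \twoone factor, $w\in N$ a Haar unitary, and $w'\in N$ a unitary commuting with $w$. For each nonzero projection $e\in N$ there is $z\in eN$ such that $w'\in W^*(w,z)$.
\end{lem}

\begin{proof}
Write $w'=\exp(\ii h)$ with $0\leq h\in W^*(w')$, so that $h$ commutes with $W^*(w)$. Choose projections $p_1,\ldots,p_n\in W^*(w)$ with sum $1$ and $\tau(p_j)\leq\tau(e)$. Choose $s_j\in N$ with $s_j^*s_j=p_j$ and $s_js_j^*\leq e$, and put
\[
z=(s_1+\cdots+s_n)h\in eN.
\]
Since $p_j$ commutes with $h$, we have $zp_j=s_jh$. Hence
\[
h^2=\sum_{j=1}^n hp_jh=\sum_{j=1}^n(zp_j)^*(zp_j)\in W^*(w,z).
\]
As $h$ is positive, $W^*(w,z)$ contains $h$, and therefore $w'$.
\end{proof}

\begin{prop}\label{prop-row}
In the setting of Theorem \ref{main}, for each nonzero projection $f\in W^*(u_0)$ there is $y\in fM$ such that $M=W^*(u_0,y)$.
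\end{prop}

\begin{proof}
Let $v_1,v_2,\ldots$ be a list of the generators in which each occurs infinitely often. Choose nonzero, pairwise orthogonal projections $g_1,g_2,\ldots\leq f$ in $W^*(u_0)$.

Fix $m$, and let $u_0=w_0,\ldots,w_k=v_m$ be a chain in $M^\cU$ witnessing $u_0\sim^\cU v_m$, with $k\geq1$. Split $g_m$ into nonzero projections $e_1,\ldots,e_k\in W^*(u_0)$. Lemma \ref{lem-link}, applied in $N=M^\cU$, gives $z_j\in e_jM^\cU$ with
\[
w_j\in W^*(w_{j-1},z_j),\qquad j=1,\ldots,k.
\]
Put $z=z_1+\cdots+z_k$. The algebra $W^*(u_0,z)$ contains each $z_j=e_jz$, so by induction it contains each $w_j$. In particular it contains $v_m$, and there is a $*$-polynomial $P_m$ with $\|v_m-P_m(u_0,z)\|_2<1/m$.

Let $(x_n)_n$ represent $z$. Since $z=g_mz$, the sequence $(g_mx_n)_n$ also represents $z$, so $\lim_{n\to\cU}\|v_m-P_m(u_0,g_mx_n)\|_2<1/m$. Thus, for a suitable $n$, the element $y_m=g_mx_n\in g_mM$ satisfies
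\begin{equation}\label{eq-approx}
\|v_m-P_m(u_0,y_m)\|_2<1/m.
\end{equation}

Having done this for every $m$, set
\[
y=\sum_{m=1}^\infty\frac{y_m}{2^m(1+\|y_m\|)}\in fM.
\]
Each $y_m$ is a scalar multiple of $g_my$, and so lies in $W^*(u_0,y)$. Every generator equals $v_m$ for arbitrarily large $m$, so by \eqref{eq-approx} it lies in $W^*(u_0,y)$ too.
\end{proof}

\subsection{Single generation}

It remains to store the row $y$ in a self-adjoint element. A self-adjoint $5\times5$ matrix has two cyclic diagonals that can be filled freely. We put a shift on one and the entries of $y$ on the other.

\begin{lem}\label{lem-five}
Let $f_0,\ldots,f_4$ be projections of trace $1/5$ with sum $1$ in a \twoone factor $M$, and let $y\in f_0M$. There is a self-adjoint $b\in M$ such that $y\in W^*(f_0,\ldots,f_4,b)$.
\end{lem}

\begin{proof}
Read subscripts modulo $5$. Adding up partial isometries from $f_j$ to $f_{j+1}$ gives a unitary $v\in M$ with $vf_j=f_{j+1}v$. Define
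\[
c=\sum_{j=0}^4v^{j+2}yf_j,\qquad b=v+c+c^*+v^*.
\]
Since $y=f_0y$, we have $cf_j=v^{j+2}yf_j=f_{j+2}c$ for $0\leq j\leq4$. So $v,c,c^*,v^*$ map the range of $f_j$ into the ranges of $f_{j+1},f_{j+2},f_{j+3},f_{j+4}$, respectively. These four projections are orthogonal, whence
\[
f_{j+1}bf_j=vf_j,\qquad f_{j+2}bf_j=v^{j+2}yf_j\qquad(0\leq j\leq4).
\]
By the first identity, $W^*(f_0,\ldots,f_4,b)$ contains $v=\sum_jvf_j$. By the second, it then contains each $yf_j$, and hence $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose projections $f_0,\ldots,f_4\in W^*(u_0)$ of trace $1/5$ with sum $1$. Proposition \ref{prop-row} gives $y\in f_0M$ with $M=W^*(u_0,y)$, and Lemma \ref{lem-five} gives a self-adjoint $b\in M$ with $y\in W^*(u_0,b)$. Thus $M=W^*(u_0,b)$. Writing $u_0=\exp(\ii a)$ with $a\in M$ self-adjoint, we get $M=W^*(a+\ii b)$.
\end{proof}

\begin{remark}
The closing remark of \cite{GKPT} says that Shen's invariant $\cG(M)$ vanishes for these factors. This is immediate from Proposition \ref{prop-row}. In the formulation of \cite[Section 2]{DSSW}, $\cG(M)$ is the infimum of
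\[
\sum_{x\in X}\ \sum_{p,q\in\mathcal P,\ pxq\neq0}\tau(p)\tau(q)
\]
over finite generating sets $X$ and finite partitions $\mathcal P$ of $1$ into projections. Let $\mathcal P\subset W^*(u_0)$ consist of $n$ projections of trace $1/n$, apply the proposition to one $f\in\mathcal P$, and take $X=\{u_0,y\}$. The sum is then at most $2/n$.
\end{remark}

\begin{remark}
The abstract of \cite{GKPT} speaks of tracial von Neumann algebras, but the main theorem is set up and proved there for \twoone factors, as it is here. The statement without factoriality would contain the whole generator problem. Indeed, let $Q$ be any separable \twoone factor and let $\zeta\in L^\infty(\T)$ be the identity function. Then $L^\infty(\T)\mathbin{\overline\otimes}Q$ is generated by countably many Haar unitaries $\zeta\otimes v$, all commuting with $\zeta\otimes1$, and a single generator of this algebra generates $Q$ in almost every fibre. For that problem we refer to \cite{OpenAI}.
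\end{remark}

\end{document}
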